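\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ed}[1]{\,\overset{#1}{\text{---}}\,}

\title{Radiatively generated lepton and quark masses\\ with a strong CP phase that vanishes through five loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a renormalizable model in which the top quark mass arises at tree level, the $b,c,\tau,\mu$ masses at one loop, the $s,u,d,e$ masses at two loops and the neutrino masses at four loops. The scalars are one Higgs doublet and four real singlets without vacuum expectation values. CP is broken only by two scalar--pseudoscalar mass mixings, so every loop that builds a mass carries a factor $i$. The same loops suppress $V_{cb}$ and $V_{ub}$ and fix the CKM phase, giving the unitarity triangle angle $\alpha=89.0^\circ$. We prove that the strong CP phase $\bar\theta$ vanishes through five loops, without an axion, supersymmetry or new gauge bosons. For couplings between $0.1$ and $1$ we estimate $\bar\theta\lesssim10^{-12}$. With one more complex singlet the CKM phase becomes arbitrary and the result on $\bar\theta$ still holds.
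\end{abstract}

\section{Introduction}

The Standard Model (SM) accommodates the hierarchy of fermion masses, the small quark mixing angles and the absence of strong CP violation, but it explains none of them. An old idea is that the light masses are loop effects \cite{BKM,DF}. C\'arcamo Hern\'andez, Kovalenko and Schmidt \cite{CKS} obtained the pattern
\begin{equation}
t:\ \text{tree level},\qquad b,c,\tau,\mu:\ \text{1 loop},\qquad s,u,d,e:\ \text{2 loops},\qquad \nu:\ \text{4 loops}
\label{pattern}
\end{equation}
from non-renormalizable operators, leaving mixing and CP violation aside. Renormalizable sequential models have since been built with extra doublets, charged scalars or gauge bosons \cite{CKLS,CKPS,Arb,MP}, and aligned one-loop masses with one doublet and neutral singlets \cite{Ma26}. To our knowledge none of them fixes the CKM phase.

The bound $|\bar\theta|\lesssim10^{-10}$ \cite{nEDM} can be met by imposing CP and breaking it spontaneously or softly \cite{NB,GG}. The difficulty lies in the loop corrections. Without supersymmetry \cite{HS}, the CP-breaking scalars of Nelson--Barr models generically induce $\bar\theta$ at one loop \cite{DD}. Special constructions postpone this to two loops \cite{CN,CJV}, and the fermionic mediators alone contribute at three loops \cite{VV,ANV}. The closest radiative model \cite{Mohanta} uses parity and a larger gauge group. There $\bar\theta$ appears at two loops and is kept small by a ratio of scales.

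Here we give a model that treats these problems together. With $\kappa=1/16\pi^2$ and $\varepsilon=i\kappa$, its quark Yukawa matrices are
\begin{equation}
Y^u\sim\begin{pmatrix}\varepsilon^2&\varepsilon^2&0\\0&\varepsilon&0\\0&0&1\end{pmatrix},\qquad
Y^d\sim\begin{pmatrix}\varepsilon^2&\varepsilon^2&0\\0&\varepsilon^2&\varepsilon^2\\0&0&\varepsilon\end{pmatrix},
\label{texture}
\end{equation}
where each entry has a finite \emph{real} coefficient and the zeros are filled at higher order. The determinant of $Y^uY^d$ contains eight powers of $\varepsilon$ and is real. The invariant $Y^u_{12}Y^{u*}_{22}Y^d_{22}Y^{d*}_{12}$ contains seven and is imaginary. We establish the following results, in perturbation theory and at leading power in $v/M$, where $v=246$ GeV and $M$ is the mass scale of the new fermions.
\begin{enumerate}
\item[(I)] The model is closed under renormalization and realizes (\ref{pattern}), with one Higgs doublet and only neutral singlets as further scalars.
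\item[(II)] $V_{cb},V_{td}=O(\kappa)$ and $V_{ub}=O(\kappa^2)$. The CKM phase obeys a sum rule that gives $\alpha=89.0^\circ$.
\item[(III)] $\bar\theta=O(\kappa^6)$, with all gauge, Yukawa and scalar couplings included.
\end{enumerate}

Several ingredients are known. Chains of singlet vector-like fermions, with a closed cycle as the seat of the CKM phase, were used at tree level in Ref.~\cite{chains}. Making a loop finite by a scalar mass splitting is the scotogenic idea \cite{Ma06}. A phase $\pi/2$ between the up and down 1--2 rotations gives a nearly right triangle \cite{FX,AKMS}, and it has been combined with a real determinant in supersymmetry \cite{AHSS}. Nine-entry textures with special phases were surveyed in Ref.~\cite{nine}. What we add is the radiative origin of this phase and the proof of (III).

\section{The model setup}
\label{setup}

The gauge group is that of the SM. Besides the Higgs doublet $\phi$ there are four real singlets. The fields $\sigma_1,\eta_1$ are CP-even, and $\sigma_2,\eta_2$ are CP-odd. CP is imposed on all terms of dimension three and four, so the QCD angle is $\theta=0$. All parameters below are real.

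The new fermions are Dirac $SU(2)_L$ singlets of two kinds. The \emph{gates} $U_{1,2}$, $D_{1,2,3}$, $E_{1,2,3}$ and $N_{1,2}$ have the charges of up quarks, down quarks, charged leptons and sterile neutrinos. They couple to the Higgs field:
\begin{align}
-\mathcal L_\phi={}&y_t\,\bar q_{3L}\tilde\phi\,u_{3R}+\sum_{i=1}^2\lambda^u_i\,\bar q_{iL}\tilde\phi\,U_{iR}+\sum_{i=1}^3\lambda^d_i\,\bar q_{iL}\phi\,D_{iR}\nonumber\\
&+\lambda^e_{ia}\,\bar l_{iL}\phi\,E_{aR}+\lambda^\nu_{is}\,\bar l_{iL}\tilde\phi\,N_{sR}+\text{h.c.}
\label{Lphi}
\end{align}
The quark gates have diagonal positive masses. The lepton gates have general invertible mass matrices $M_E$ and $M_N$.

The other new fermions form \emph{links}. A link of order $n$ joins a gate $F_L$ to a right-handed field $f_R$ through its own $2n-1$ fermions $\chi_k$, which have the gauge charges of $F$:
\begin{align}
-\mathcal L_{\rm link}={}&y_1\zeta_1\,\bar F_L\chi_{1R}+\sum_{k=2}^{2n-1}y_k\zeta_k\,\bar\chi_{k-1,L}\,\chi_{kR}+y_{2n}\zeta_{2n}\,\bar\chi_{2n-1,L}f_R\nonumber\\
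&+\sum_k m_k\,\bar\chi_{kL}\chi_{kR}+\text{h.c.},\qquad m_k>0.
\label{Llink}
\end{align}
The $\zeta_k$ alternate between $\sigma_1$ and $i\sigma_2$, or between $\eta_1$ and $i\eta_2$. The factors $i$ are required by CP. The links are
\begin{equation}
\begin{array}{lcc|lcc|lcc}
F\to f&n&\zeta_1&F\to f&n&\zeta_1&F\to f&n&\zeta_1\\ \hline
U_1\to u_1&2&\sigma_1&D_1\to d_1,d_2&2&i\eta_2&E_1\to l_1&2&\sigma_1\\
U_1\to u_2&2&i\sigma_2&D_2\to d_2&2&\eta_1&E_2\to l_2&1&\sigma_1\\
U_2\to u_2&1&\sigma_1&D_2\to d_3&2&i\eta_2&E_3\to l_3&1&\sigma_1\\
&&&D_3\to d_3&1&\eta_1&N_1\to (N_{2L})^c&4&\sigma_1
\end{array}
\label{links}
\end{equation}
The link from $D_1$ is a single chain. Its last fermion $\chi_*$ couples as $\eta_1\bar\chi_{*L}(z_1d_{1R}+z_2d_{2R})$. The fields $d_{1R}$ and $d_{2R}$ have identical charges, and we define $d_{2R}$ as the combination that ends the link from $D_2$.

The quartic potential is the most general one that is even in each singlet. The quadratic singlet terms are
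\begin{equation}
V_2=\tfrac12\sum_{a=1}^2\left(m_{\sigma_a}^2\sigma_a^2+m_{\eta_a}^2\eta_a^2\right)-\mu_\sigma^2\,\sigma_1\sigma_2-\mu_\eta^2\,\eta_1\eta_2 ,\qquad \mu_{\sigma}^2,\mu_\eta^2>0 .
\label{V2}
\end{equation}
We take the singlet mass matrices positive definite and the quartic couplings positive, so no singlet acquires an expectation value. The last two terms have the form of the soft term of Ref.~\cite{CKS}. Here they are the only source of CP violation.

Let us now justify this structure. If the fermion masses are removed, the Yukawa couplings split the chiral fermions into connected \emph{clusters}. The dimension-four terms are the most general ones invariant under
\begin{equation}
\mathcal G=G_{SM}\times\prod_{\rm clusters}U(1)\times Z_2^4\times CP .
\label{G}
\end{equation}
Each $U(1)$ rotates all members of one cluster by the same phase. Each $Z_2$ flips one singlet scalar, with the fermion parities fixed by (\ref{Llink}). The fermion masses and $\mu^2_{\sigma,\eta}$ break $\mathcal G$ softly. Section~\ref{UV} shows that no further term is needed as a counterterm.

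Two parities remain exact. The first flips $\sigma_1$, $\sigma_2$ and the odd-numbered fermions of the $\sigma$ links. The second does the same for $\eta$. In particular, $\sigma$ and $\eta$ never mix.

\section{Model phenomenology}

\subsection{Loop orders of the quark Yukawa couplings}
\label{orders}

We integrate out all new fields in the unbroken phase. We use dimensional regularization and bare parameters, which by Section~\ref{UV} have the form given above. No SM fermion mixes with a heavy one at tree level. The coefficient $\hat Y$ of a SM Yukawa operator is therefore the sum of the zero-momentum diagrams that cannot be disconnected by cutting one SM line.

Two general facts will be used. First, a diagram with three external legs, $n_3$ cubic vertices and $n_4$ quartic vertices has
\begin{equation}
L=\tfrac12(n_3+2n_4-1)\ \ge\ \tfrac12(n_Y-1)
\label{euler}
\end{equation}
loops, where $n_Y$ counts its Yukawa vertices. Second, conjugating all Yukawa couplings is equivalent to a CP transformation. Every monomial in the couplings therefore enters $\hat Y$ with a real coefficient, and phases come only from the factors $i$ in (\ref{Llink}).

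Draw a graph whose nodes are the quark fields, with each Dirac fermion counted once, and whose edges are the Yukawa couplings. It has exactly one cycle,
\begin{equation}
C:\quad q_1\ed1U_1\ed4u_2\ed2U_2\ed1q_2\ed1D_2\ed4d_2\ed1\chi_*\ed3D_1\ed1q_1 ,
\label{cycle}
\end{equation}
and three branches,
\begin{equation}
U_1\ed4u_1,\qquad \chi_*\ed1d_1,\qquad D_2\ed4d_3\ed2D_3\ed1q_3\ed1u_3 .
\end{equation}
The numbers count edges. The cycle has 18 edges, of which seven are pseudoscalar.

Every quark line of a Feynman diagram, open or closed, is an oriented walk on this graph. Gauge vertices do not change the node. For $\hat Y^d_{ij}$, let $P$ be the path from $q_i$ to $d_j$ that avoids the edge $q_1U_1$. For $\hat Y^u_{ij}$, let $P$ be the path from $q_i$ to $u_j$ that avoids the edge $q_1D_1$. The net number of times that the quark lines cross each edge is an integer flow, conserved except at the endpoints of $P$. Since $C$ is the only cycle, this flow is $P+\omega C$ for some integer $\omega$. The number of vertices is at least the total absolute flow, so
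\begin{equation}
n_Y\ge|P|\quad(\omega=0),\qquad\qquad n_Y\ge|P|+18-2|P\cap C|\quad(\omega\neq0).
\label{flow}
\end{equation}

Opposite crossings of an edge give conjugate couplings. Closed lepton lines give real factors: they cross each charged-lepton link equally often in both directions, and the neutrino link has four pseudoscalar edges. The phase of a diagram is thus that of $P$ times $i^{\,\omega}$, up to a sign.

Write $\hat Y=R+W$, where $R$ collects the diagrams with $\omega=0$ and $W$ those with $\omega\ne0$. Equations (\ref{euler}) and (\ref{flow}) give the following lower bounds on the loop order of each entry:
\begin{equation}
R^u:\begin{pmatrix}2&2&8\\5&1&4\\9&5&0\end{pmatrix}\!,\quad
W^u:\begin{pmatrix}10&6&8\\7&7&12\\10&10&9\end{pmatrix}\!,\quad
R^d:\begin{pmatrix}2&2&6\\3&2&2\\6&5&1\end{pmatrix}\!,\quad
W^d:\begin{pmatrix}7&6&6\\6&6&10\\10&10&10\end{pmatrix}\!.
\label{tables}
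\end{equation}
For example, the path from $q_2$ to $d_1$ has $|P|=7$ and $|P\cap C|=6$. This gives three loops for $R^d_{21}$ and six for $W^d_{21}$. Counting the pseudoscalar edges on each path gives, to all orders,
\begin{equation}
R^u={\rm diag}(1,i,1)\,A^u,\qquad R^d={\rm diag}(1,1,i)\,A^d,\qquad A^u,A^d\ \text{real}.
\label{phases}
\end{equation}

The bounds are attained for the entries that have their own link. At the lowest order the quark line runs once along the link, and the diagram has no other vertex. Then $\hat Y=-\lambda h/M_F$, where $h$ is the induced mass $\bar F_Lf_R$:
\begin{equation}
h=-\,i^n\prod_{k=1}^{2n}y_k\sum_{\rm pairings}\int\prod_{\ell=1}^n\frac{d^4p_\ell}{(2\pi)^4}\,\Delta_{a_\ell b_\ell}(p_\ell)\prod_{k=1}^{2n-1}\frac{m_k}{Q_k^2+m_k^2}.
\label{h}
\end{equation}
The sum runs over the pairings of the $2n$ scalar vertices. The Euclidean momentum $Q_k$ is the one carried by $\chi_k$, and $\Delta=(p^2+\mathcal M^2)^{-1}$ is the $2\times2$ propagator of the scalar pair. Only the mass part of each fermion propagator contributes, because of the chiralities in (\ref{Llink}).

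The integrals converge. A subdiagram made of $N$ consecutive vertices has degree of divergence at most $2-N$. For $N=2$ it contains $\Delta_{12}\sim\mu^2/p^4$, which lowers the degree by two. Subdiagrams made of several segments are more convergent. Moreover, (\ref{V2}) makes every entry of $\Delta$ positive. All pairings therefore add with the same sign, and $h\neq0$. This proves (\ref{texture}) and the quark part of (\ref{pattern}).

\subsection{Quark mixing and the CKM phase}

The kinetic terms are also sums over walks, so the canonically normalized matrices obey (\ref{tables}) and (\ref{phases}) as well. The entry $A^d_{21}$ can be removed by a real rotation of $d_{1R}$ and $d_{2R}$. The other terms omitted in (\ref{texture}) change the CKM elements by a relative amount $O(\kappa^3)$. The largest are $Y^u_{23}\sim\kappa^4$, compared with $V_{cb}\sim\kappa$, and $Y^d_{13}/y_b\sim\kappa^5$, compared with $V_{ub}\sim\kappa^2$.

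To this accuracy $A^uA^{uT}$ is diagonalized by a 1--2 rotation with $\tan\theta_u\simeq A^u_{12}/A^u_{22}=O(\kappa)$. The matrix $A^dA^{dT}$ is diagonalized by an orthogonal matrix $O$ with $O_{12}=O(1)$ and $O_{23}=O(\kappa)$. Writing $c_u=\cos\theta_u$ and $s_u=\sin\theta_u$, Eq.~(\ref{phases}) gives
\begin{equation}
V_{uj}=c_uO_{1j}+is_uO_{2j},\qquad V_{cj}=s_uO_{1j}-ic_uO_{2j},\qquad V_{tj}=iO_{3j}.
\end{equation}
The condition $(A^dA^{dT})_{13}=0$ and the orthogonality of $O$ imply
\begin{equation}
O_{13}O_{33}=\rho\,O_{11}O_{31},\qquad \rho=\frac{y_s^2-y_d^2}{y_b^2-y_s^2}.
\end{equation}
Hence $V_{cb},V_{td}=O(\kappa)$ and $V_{ub}=O(\kappa^2)$, with $|V_{ub}/V_{cb}|\simeq|\tan\theta_u|$. The Cabibbo angle is not loop suppressed.

By definition $\alpha=\arg(-X)$, with $X=V_{td}V_{tb}^*V_{ud}^*V_{ub}$. Using $O_{21}O_{23}=-O_{11}O_{13}-O_{31}O_{33}$, we find
\begin{equation}
{\rm Re}\,X=O_{31}O_{33}\left(c_u^2O_{11}O_{13}+s_u^2O_{21}O_{23}\right)=O_{31}^2\left(\rho\cos2\theta_u\,O_{11}^2-s_u^2O_{33}^2\right).
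\end{equation}
This gives the sum rule
\begin{equation}
\cos\alpha=\frac{|V_{td}|\left(s_u^2|V_{tb}|^2-\rho\cos2\theta_u\,O_{11}^2\right)}{|V_{tb}V_{ud}V_{ub}|}\simeq\left|\frac{V_{td}}{V_{ub}}\right|\left(\left|\frac{V_{ub}}{V_{cb}}\right|^2-\frac{m_s^2}{m_b^2}\right).
\label{sumrule}
\end{equation}
We take $|V_{us}|=0.2250$, $|V_{cb}|=0.0418$, $|V_{ub}|=0.00373$ \cite{PDG} and $m_s/m_b\simeq0.02$, and eliminate $|V_{td}|$ by unitarity. Then $\cos\alpha=0.018$ and
\begin{equation}
\alpha=89.0^\circ,\qquad\beta=22.7^\circ,\qquad\gamma=68.3^\circ .
\end{equation}
The sign of the angles is selected by the sign of one coupling in the link $U_1\to u_2$. This establishes (II).

These values agree with the direct measurements $\sin2\beta=0.709\pm0.011$ and $\gamma=(65.7\pm3.0)^\circ$ \cite{PDG}. They differ by almost two standard deviations from the global fit, $\gamma=(65.7\pm1.5)^\circ$, and from $|V_{td}/V_{ts}|=0.207\pm0.003$, for which the model gives $0.213$. A measurement of $\gamma$ to one degree will test the sum rule.

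\subsection{The strong CP phase}
\label{theta}

The kinetic matrices of the effective theory are Hermitian and do not change the phase of a determinant. Therefore
\begin{equation}
\bar\theta=\theta_{\rm eff}+\arg\left(\det\hat Y^u\det\hat Y^d\right).
\end{equation}
The heavy quark masses are positive, so $\theta_{\rm eff}$ vanishes at leading order. Its corrections are imaginary parts of rephasing-invariant products of couplings \cite{EG,VV}, that is, of closed quark lines with $\omega\ne0$. These need at least 18 Yukawa vertices, so $\theta_{\rm eff}=O(\kappa^9)$.

By (\ref{phases}), $\det R^u\det R^d$ is real to all orders. We choose the sign of one coupling in the link $U_1\to u_1$ so that it is positive. Since $\det R^u\sim\kappa^3$ and $\det R^d\sim\kappa^5$, it remains to show that
\begin{equation}
\det\hat Y^u-\det R^u=O(\kappa^{10}),\qquad\det\hat Y^d-\det R^d=O(\kappa^{11}).
\label{goal}
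\end{equation}
Expanding the determinants with the orders (\ref{tables}) gives
\begin{align}
\det\hat Y^u-\det R^u&=R^u_{33}\,T_u+O(\kappa^{11}),& T_u&=R^u_{11}W^u_{22}-R^u_{12}W^u_{21},\\
\det\hat Y^d-\det R^d&=R^d_{33}\,(T_1+T_2)+O(\kappa^{13}),& T_1&=W^d_{11}R^d_{22}-W^d_{12}R^d_{21},\\
&& T_2&=R^d_{11}W^d_{22}-R^d_{12}W^d_{21}.
\end{align}
Counting alone gives $T_u,T_1=O(\kappa^9)$ and $T_2=O(\kappa^8)$, and thus only $\bar\theta=O(\kappa^4)$. We now show that all three minors are $O(\kappa^{10})$.

\paragraph{Factorization at a gate.}
Consider the diagrams whose only vertices are the Yukawa vertices of a given walk, which passes once through a gate $F$. Suppose that all vertices after $F$ belong to one singlet pair, and that all vertices before $F$ belong to the Higgs field or to the other pair. No boson line can join the two sides, because $\sigma$ and $\eta$ do not mix. The propagator of $F$ then carries zero momentum, and the sum of the diagrams is a product:
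\begin{equation}
(\text{part before }F)\times M_F^{-1}\times(\text{part after }F).
\label{cut}
\end{equation}
The last factor does not depend on how the walk reached $F$. This identity holds in any dimension, so poles in the regulator do not affect it.

\paragraph{The minor $T_u$.}
The 7-loop diagrams for $W^u_{2j}$, $j=1,2$, saturate (\ref{euler}) and (\ref{flow}). They contain only the 15 vertices of the path
\[
q_2\to D_2\to d_2\to D_1\to q_1\to U_1\to u_j .
\]
Equation (\ref{cut}) applies at $U_1$, and the part after $U_1$ is the same as in the leading term of $R^u_{1j}$. Thus $W^u_{2j}=K_uR^u_{1j}+O(\kappa^8)$, with $K_u$ independent of $j$. The terms with $K_u$ cancel, and $T_u=O(\kappa^{10})$.

\paragraph{The minor $T_1$.}
The lowest-order diagrams for $W^d_{1j}$ follow the path $q_1\to U_1\to u_2\to U_2\to q_2\to D_2$, and then continue as in $R^d_{2j}$. Applying (\ref{cut}) at $D_2$ gives
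\begin{equation}
W^d_{11}=K_1R^d_{21}+O(\kappa^8),\qquad W^d_{12}=K_1R^d_{22}+O(\kappa^7).
\end{equation}
Since $R^d_{22}=O(\kappa^2)$ and $R^d_{21}=O(\kappa^3)$, we obtain $T_1=O(\kappa^{10})$.

\paragraph{The minor $T_2$.}
Here two orders must cancel. Sort the diagrams by the last Yukawa vertex on the open line. If it is the vertex $\chi_*d_j$, the diagram depends on $j$ only through the factor $z_j$, and exchanging $d_1$ with $d_2$ there leaves $\omega$ unchanged. Otherwise it is the last vertex of the link $D_2\to d_2$, which is possible only for $j=2$. To all orders, therefore,
\begin{equation}
R^d_{1j}=z_ja+\delta_{j2}\,a',\qquad W^d_{2j}=z_jb+\delta_{j2}\,b',\qquad T_2=z_1(ab'-a'b).
\end{equation}
At the lowest order, $a=O(\kappa^2)$ comes from the path $q_1\to D_1\to d_j$, and $b=O(\kappa^6)$ from
\[
q_2\to U_2\to u_2\to U_1\to q_1\to D_1\to d_j .
\]
These paths do not use the last edge of the link $D_2\to d_2$. The lowest-order walks for $a'$ and $b'$ are the same two paths, followed by one step along that edge and one step back. Hence $a'=O(\kappa^3)$ and $b'=O(\kappa^7)$.

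In all four cases only $\eta$ vertices follow $D_1$, and none precedes it. Equation (\ref{cut}) gives
\begin{equation}
b=K_2\,a+O(\kappa^7),\qquad b'=K_2\,a'+O(\kappa^8),
\end{equation}
with the same $K_2$. It follows that $T_2=O(\kappa^{10})$, which completes the proof of (\ref{goal}).

\medskip
Finally, SM renormalization and running multiply $Y^{u,d}$ by polynomials in $Y^uY^{u\dagger}$ and $Y^dY^{d\dagger}$. They shift $\bar\theta$ by terms proportional to the Jarlskog determinant $Jy_t^4y_b^4y_c^2y_s^2$ \cite{EG,Jarlskog}, which is $O(\kappa^{13})$ here. We conclude that
\begin{equation}
\boxed{\ \bar\theta=O(\kappa^6)\ }
\label{main}
\end{equation}
at every scale between the weak scale and the new thresholds. This is result (III). Three of the six powers of $\kappa$ reflect the radiative origin of the factor $y_c^2\theta_u$ in $K_{1,2}$. The other three are additional loops.

\paragraph{A variant with a free CKM phase.}
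The result (\ref{main}) does not depend on the sum rule (\ref{sumrule}). Replace all four $\zeta_k$ of the link $U_1\to u_2$ by a new complex singlet $S$. Let a symmetry $U(1)_S$ be broken softly by $\mu_S^2S^2+{\rm h.c.}$, with complex $\mu_S^2$. By $U(1)_S$, each net crossing of this link carries the phase $e^{\pm i\varphi}$, with $\varphi=2\arg\mu_S^2$. Then $Y^u_{12}$ acquires an arbitrary phase, and so does the CKM matrix.

The graph and the bounds (\ref{tables}) are unchanged. The matrix $R^u$ is still real up to row and column phases, because the paths $P$ lie on a tree. The phase of $\det R^u$ is therefore that of its leading term, which does not contain $S$. The factorization (\ref{cut}) holds with $S$ grouped together with $\sigma$. The proof of (\ref{goal}) did not use the phase of $W$, so (\ref{main}) follows as before.

\subsection{Leptons and dark matter}

A charged-lepton Yukawa diagram must cross the link that ends on $l_{aR}$. By (\ref{euler}) it has at least as many loops as the order of that link. The leading term is
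\begin{equation}
Y^e=-\lambda^eM_E^{-1}\,{\rm diag}(h_e,h_\mu,h_\tau),
\end{equation}
with the $h$'s given by (\ref{h}). For generic $\lambda^e$, the $\tau$ and $\mu$ masses arise at one loop and the electron mass at two.

The open line of a diagram for the Weinberg operator must cross the whole neutrino link, since this is the only way to reverse its lepton number. It has at least eight singlet and two Higgs vertices. With four external legs this requires four loops. The leading term is an inverse seesaw \cite{MV}:
\begin{equation}
M_\nu=\tfrac12v^2h_\nu\left(xx'^T+x'x^T\right),\qquad x_i=(\lambda^\nu M_N^{-1})_{i1},\quad x'_i=(\lambda^\nu M_N^{-1})_{i2}.
\end{equation}
Here $h_\nu$ is (\ref{h}) with $n=4$, so it is real and nonzero. This completes the pattern (\ref{pattern}).

Every real symmetric matrix of rank two with eigenvalues of opposite sign has this form. The measured angles and mass splittings can therefore be reproduced. At leading order one neutrino is massless, the other two have opposite CP parities, and the Dirac phase is $0$ or $\pi$. For normal ordering, $m_{\beta\beta}=|m_3s_{13}^2-m_2s_{12}^2c_{13}^2|\simeq1.5$ meV.

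The two exact parities stabilize the lighter $\sigma$ and the lighter $\eta$ eigenstates, provided they lie below the link fermions. These are Higgs-portal dark matter candidates of the kind studied in Ref.~\cite{CKS}. We have not computed their abundance.

\subsection{An explicit example}

Give all link fermions the mass $m$ and all gates the mass $M$. Let each scalar pair be maximally mixed, with one eigenvalue equal to $m^2$ and the other much smaller. Set $m=1$, $P_0=1/p^2$ and $P_1=1/(p^2+1)$. Then $\Delta_{11}=\Delta_{22}=\frac12(P_0+P_1)$ and $\Delta_{12}=\frac12P_0P_1$. Equation (\ref{h}) becomes
\begin{equation}
Y=(i\kappa)^n\,\lambda\,\frac mM\,F_n\prod_ky_k,\qquad F_1=\frac12\int_0^\infty\frac{dt}{(1+t)^2}=\frac12 .
\end{equation}
For $n=2$, define
\[
J[f,g]=\kappa^{-2}\int\frac{d^4p\,d^4k}{(2\pi)^8}\,f(p)\,P_1(p+k)\,g(k).
\]
Partial fractions and mass derivatives of the two-loop vacuum integral \cite{FJJ,DT} give, with $\xi=2\sqrt3\,{\rm Cl}_2(\pi/3)\simeq3.516$,
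\begin{equation}
\begin{aligned}
J[P_0P_1,P_0P_1]&=\xi-\tfrac{\pi^2}6,&\qquad J[P_1^2,P_0P_1]&=\tfrac13\xi,\\
J[P_1^2,P_1^2]&=\tfrac29\xi,& J[P_1^3,P_0P_1]&=\tfrac29\xi-\tfrac12 .
\end{aligned}
\end{equation}
Using $P_0P_1^3=P_0P_1-P_1^2-P_1^3$, the pairings $(12)(34)$, $(13)(24)$ and $(14)(23)$ add up to
\begin{equation}
F_2=\frac14+\left(\frac{17\xi}{36}-\frac{\pi^2}{24}\right)+\left(\frac\xi9-\frac{\pi^2}{24}+\frac18\right)=\frac38-\frac{\pi^2}{12}+\frac{7\xi}{12}\simeq1.60 .
\end{equation}

Take $m/M=10$, unit Higgs couplings for the gates, and a common coupling $y$ along each link. Then $|Y|=0.032\,y^2$ at one loop and $|Y|=6.4\times10^{-4}\,y^4$ at two loops. Rounded SM values near $10^4$ TeV are obtained as follows:
\begin{equation}
\begin{array}{ccc|ccc|ccc}
&|Y|&y&&|Y|&y&&|Y|&y\\ \hline
Y^u_{11}&4.5\times10^{-6}&0.29&Y^d_{22}&2.0\times10^{-4}&0.75&y_e&2.9\times10^{-6}&0.26\\
Y^u_{12}&2.0\times10^{-4}&0.75&Y^d_{23}&4.4\times10^{-4}&0.91&y_\mu&6.2\times10^{-4}&0.14\\
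Y^u_{22}&2.3\times10^{-3}&0.27&Y^d_{33}&1.0\times10^{-2}&0.56&y_\tau&1.0\times10^{-2}&0.56
\end{array}
\end{equation}
The entries $|Y^d_{11}|=1.0\times10^{-5}$ and $|Y^d_{12}|=4.2\times10^{-5}$ follow from $y=0.42$ and $(z_1,z_2)=(0.21,0.88)$. Together with $y_t\simeq0.65$, the charged spectrum and the CKM matrix require only couplings between $0.14$ and $1$.

The neutrino masses set the overall scale. If the columns of $\lambda^\nu$ have unit length, $m_2+m_3=|h_\nu|v^2/M^2\simeq0.059$ eV gives
\[
M\simeq10^3\ {\rm TeV}\times F_4\,(y/0.7)^8 .
\]
Positivity of the pairings implies $F_4>F_2^2$. At such scales the tree-level shifts of the $Z$ couplings, $\lambda^2v^2/2M^2$, are of order $10^{-8}$ or less.

We have not computed the coefficient in (\ref{main}), but its size can be estimated. A surviving diagram contains the factor $K_{1,2}\sim\kappa y_c^2\theta_u$, a gauge or quartic loop that spans the gate, and one extra $\eta$ loop. The largest term comes from $T_1$, where $R^d_{21}\sim\kappa z_1z_2y_s$. With a unit coefficient and $g_s^2\simeq0.6$,
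\begin{equation}
\bar\theta\sim\kappa^3g_s^2\,y_c^2\,\theta_u\,z_1z_2\,\frac{y_s}{y_d}\simeq3\times10^{-13}.
\end{equation}
This is more than two orders of magnitude below the experimental bound.

\section{Ultraviolet behaviour of the model}
\label{UV}

We now show that the Lagrangian of Section~\ref{setup} is closed under renormalization. In a mass-independent scheme, counterterms are polynomial in the masses. They are invariant under $\mathcal G$ when the soft parameters are treated as spurions \cite{Sym,Collins}. We go through them by dimension.

\emph{Dimension four.} These counterterms do not depend on the soft terms, so they respect $\mathcal G$. In particular there is none for the light Yukawa couplings, for $\theta$, or for any CP-violating coupling.

\emph{Dimension three or one, scalars only.} Such operators contain an odd number of singlets. They are forbidden by the exact parities.

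\emph{Fermion bilinears.} These counterterms are linear in one fermion mass and cannot contain $\mu^2_{\sigma,\eta}$. They therefore conserve CP. By the $U(1)$ charges, they contain one field from each of the two clusters that this mass joins. For a gate mass, gauge invariance leaves only the gate masses already present.

For a link mass $\bar\chi_L\chi_R$, let $\chi_R$ couple to $\psi_L$ and let $\chi_L$ couple to $\psi'_R$. These two vertices involve different scalars. The bilinear $\bar\psi_L\psi'_R$ thus has a different $Z_2^4$ parity from the mass, and it is not generated.

If $\psi_L$ or $\psi'_R$ also ends a second link, its cluster contains one more fermion. By (\ref{links}), this fermion couples through the other scalar of the pair. Substituting it for $\chi_R$ or $\chi_L$ again changes the parity. Substituting on both sides would restore the parity, but this requires a link of order one whose two ends are both shared with other links. No such link occurs in (\ref{links}).

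\emph{Dimension two.} A counterterm linear in $\mu^2_\sigma$ or $\mu_\eta^2$ has the parities of that term, so it is the same operator. A product of two fermion masses is neutral under the $U(1)$'s only if both masses join the same two clusters. They then have equal parities and renormalize only the diagonal scalar masses.

This completes the proof of (I). The argument also covers the variant with $S$, where the unwanted bilinears next to the modified link differ from the masses by their $U(1)_S$ charge.

The model has 39 new Dirac fermions, 22 of them coloured. Above the thresholds, the one-loop coefficients of the colour and hypercharge beta functions are $23/3$ and about $39$. For $m\simeq10^4$ TeV their Landau poles lie above $10^{12}$ GeV. The Yukawa sector is more restrictive. In the example the anomalous dimension of $\eta_1$ is $6\kappa\sum y^2\simeq0.16$. We therefore expect corrections of about this size to the magnitudes of the entries, and strong coupling one to two decades above $m$. Such corrections do not alter the loop orders or the phases (\ref{phases}).

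\section{Conclusions}

We have realized the sequential loop hierarchy of Ref.~\cite{CKS} in a renormalizable theory with one Higgs doublet and neutral singlet scalars. Making one scalar of each pair CP-odd attaches a factor $i$ to every loop that builds a mass. The quark masses then contain an even number of these loops, and the single cycle of couplings contains an odd number. As a result the CKM phase is large and predicted, while $\bar\theta$ vanishes through five loops. The second statement also holds in a variant with an arbitrary CKM phase. The model further predicts CP-conserving neutrino oscillations and one massless neutrino at leading order, and it contains two stable neutral scalars.

These results have a cost. The fermion sector is large, and the Higgs mass is tuned. The global symmetries and the pattern of soft terms are stable under renormalization, but we have not derived them from a deeper theory. The order of $\bar\theta$ is proved, whereas its numerical value is an estimate.

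\end{document}
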